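# Radix Selection: an exact criterion for the functional central limit theorem, and the absence of limit laws at quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leckey, Neininger and Sulzbach proved a functional central limit theorem for the cost of Radix Selection on strings from a Markov source. We determine all sources for which this theorem holds, with no assumption on the dependence between symbols. It holds if and only if the candidate Gaussian limit is sample continuous and two independent strings share their first $k$ symbols with probability $o(k^{-4})$. We also determine which moments converge and give an optimal summability test. Finally, we solve the open problem of the same authors on convergence at a fixed quantile. For every Markov source outside their geometric family, the normalized cost converges at no interior quantile. Away from the jumps of the first-order term, no other centering or scaling gives a nondegenerate limit either.

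## 1. Introduction

### The model

Let $\Sigma=\{0,\dots,b-1\}$ with $b\ge2$. A *source* is a nonatomic Borel probability measure $P$ on $\Sigma^\infty$. Let $S_1,S_2,\dots$ be independent with law $P$. For a finite word $u$, let $[u]$ be the set of strings with prefix $u$, and put
$$\pi(u)=P([u]),\qquad N_n(u)=\#\{i\le n:S_i\in[u]\}.$$
Write $v|_k$ for the prefix of $v$ of length $k$, and $j(v,w)$ for the length of the longest common prefix of $v$ and $w$. With $\chi(r)=r\mathbf 1_{\{r\ge2\}}$, define
$$Z_n(v)=\sum_{k\ge0}\chi(N_n(v|_k)),\qquad m(v)=\sum_{k\ge0}\pi(v|_k),\qquad X_n=\frac{Z_n-nm}{\sqrt n}.$$
Radix Selection uses $Y_n(\ell)=Z_n(S_{(\ell)})$ bucket operations to find the string $S_{(\ell)}$ of lexicographic rank $\ell$ among $S_1,\dots,S_n$.

Almost surely $Z_n$ belongs to $\mathcal C=C(\Sigma^\infty)$, which carries the supremum norm $\|\cdot\|$. Put $f_v(s)=j(v,s)$. If every $f_v$ lies in $L^2(P)$, let $H$ be the centered Gaussian process with
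$$\mathbb E H(v)H(w)=\operatorname{Cov}(f_v(S_1),f_w(S_1)).$$

For each $k$, partition $[0,1)$ into half-open intervals $I_u$, $|u|=k$, of lengths $\pi(u)$, in lexicographic order. For $t<1$, let $h(t)$ be the string all of whose prefixes $u$ satisfy $t\in I_u$. Put $h(1)=(b-1)^\infty$ and $g=m\circ h$. We may take $S_i=h(U_i)$ with independent uniform variables $U_i$. The normalized cost at the quantile $t$ is
$$\mathcal Y_n(t)=\frac{Y_n(k_n)-ng(t)}{\sqrt n},\qquad k_n=\min(\lfloor nt\rfloor+1,n).$$

### Previous results

Mahmoud, Flajolet, Jacquet and Régnier [MFJR] proved a central limit theorem for uniform data and a uniformly random rank. The strongest results I know of are due to Leckey, Neininger and Sulzbach [LNS]. As there, a *Markov source* has positive initial probabilities $\mu_i$ and positive transition probabilities $p_{ia}$. Call it *geometric* if $p_{ia}=c\beta^a$ for some $c,\beta>0$ and all $i,a$. They proved the following.

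* For Markov sources, $X_n\Rightarrow H$ in $\mathcal C$, and the worst-case cost has a corresponding limit law (Theorems 1.2 and 1.5). They remark that this extends to irreducible nondeterministic chains.
* Call a source *$\gamma$-tame* if $\max_{|u|=k}\pi(u)=O(k^{-\gamma})$. For $\gamma>2$, the finite-dimensional distributions of $X_n$ converge (Corollary 2.6).
* For geometric memoryless sources, $\mathcal Y_n$ converges in $D[0,1]$ (Theorem 1.3). For nongeometric Markov sources, $g$ has a countable dense set of jumps, and $\mathcal Y_n(t)$ is not tight at these jumps (Propositions 2.9 and 2.10).

After their Corollary 2.11, they leave open whether the one-dimensional or finite-dimensional marginals of $\mathcal Y_n$ converge for nongeometric sources. Later fluctuation results for selection algorithms [FM, IN] concern Quickselect and QuickVal, and do not address these questions.

### New results

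Put $J=j(S_1,S_2)$ and
$$q_k=\mathbb P(J\ge k)=\sum_{|u|=k}\pi(u)^2 .$$
Then $0<q_k\downarrow0$ and $\pi(u)\le\sqrt{q_{|u|}}$. Consider two conditions.

* **(C)** $k^4q_k\to0$.
* **(G)** Every $f_v$ lies in $L^2(P)$, and $H$ has a version with continuous paths.

**Theorem 1.** For an arbitrary source, the following are equivalent.

(a) There are deterministic $a_n\in\mathcal C$ such that $(Z_n-a_n)/\sqrt n$ is tight in $\mathcal C$.

(b) $m\in\mathcal C$, and $X_n$ converges in distribution in $\mathcal C$.

(c) Conditions (C) and (G) hold.

In this case $X_n\Rightarrow H$, and
$$\frac{\max_\ell Y_n(\ell)-n\max m}{\sqrt n}\Rightarrow\max\{H(v):m(v)=\max m\}.\tag{1}$$
Moreover, for $p>0$ we have $\mathbb E\|X_n\|^p\to\mathbb E\|H\|^p$ if and only if $\mathbb EJ^p<\infty$. For these $p$, the $p$-th absolute moments in (1) also converge.

Condition (G) only says that the proposed limit exists in $\mathcal C$. The next theorem gives a direct test for (c) and shows that neither condition implies the other.

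**Theorem 2.**

(i) If $\sum_k k\sqrt{q_k}<\infty$, then (C) and (G) hold.

(ii) This test is optimal in the following sense. Let $0<r_k\downarrow0$, with $r_{k+1}/r_k\to1$ and $\sum k\sqrt{r_k}=\infty$. Then some source with $q_k\asymp r_k$ violates (G).

(iii) Every $\gamma$-tame source with $\gamma>4$ satisfies $X_n\Rightarrow H$ in $\mathcal C$. There is a $4$-tame source that satisfies (G) but violates (C), and hence also (a).

So the sharp tameness threshold for process convergence is $4$, although the marginals converge for all exponents above $2$. Part (i) covers every source with exponentially decaying $q_k$. This includes Markov sources, and also $b$-ary expansions of data with any square-integrable density, for which $q_k=O(b^{-k})$ by Cauchy–Schwarz.

The third theorem solves the open problem of [LNS].

**Theorem 3.** Consider a nongeometric Markov source.

(i) $\mathcal Y_n(t)$ converges in distribution if and only if $t\in\{0,1\}$.

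(ii) Let $t\in(0,1)$. There are constants $\alpha_n$ and $\beta_n>0$ for which $(Y_n(k_n)-\alpha_n)/\beta_n$ has a nondegenerate limit law if and only if $g$ jumps at $t$.

(iii) For $t\in(0,1)$, the sequence $\mathcal Y_n(t)$ is tight if and only if
$$\sup_{s\ne t}\frac{|g(s)-g(t)|}{|s-t|}<\infty.\tag{2}$$
The set of such $t$ has Lebesgue measure zero and Hausdorff dimension one.

The behavior at the countably many jumps was known [LNS, Proposition 2.5]. Theorem 3 settles all other quantiles.

### Standard tools

We use the following facts from [LT] and [VW].

* **Sudakov–Fernique inequality.** Of two centered Gaussian processes, the one with smaller increment variances has the smaller expected supremum.
* **Gaussian suprema.** A bounded separable centered Gaussian process $\Gamma$ has an integrable supremum, and $\operatorname{Var}\sup\Gamma\le\sup\operatorname{Var}\Gamma$.
* **Dudley's theorem.** Suppose the $L^2$ increments of a centered Gaussian process are bounded by a pseudometric $d$ with polynomial covering numbers. Then the process has a $d$-continuous version.
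* **Hoffmann-Jørgensen's inequality.** If sums of independent, symmetric, uniformly bounded Banach-valued variables are bounded in probability, they are bounded in every $L^p$, $p<\infty$.

Write $\operatorname{osc}_Mf=\sup\{|f(v)-f(w)|:j(v,w)\ge M\}$. By Arzelà–Ascoli, a sequence $D_n$ is tight in $\mathcal C$ if and only if $\|D_n\|$ is tight and, for each $\varepsilon>0$,
$$\lim_{M\to\infty}\limsup_n\mathbb P(\operatorname{osc}_MD_n>\varepsilon)=0 .$$

## 2. Sufficiency of (C) and (G)

Under (C) we have $\sqrt{q_k}=o(k^{-2})$, so $m\in\mathcal C$. As observed in [LNS, Proposition 2.3],
$$\Big|Z_n(v)-n-\sum_{i\le n}f_v(S_i)\Big|\le\max_{i\le n}f_v(S_i).$$
The right side is at least $\varepsilon\sqrt n$ with probability at most $n\sqrt{q_{\lceil\varepsilon\sqrt n\rceil}}\to0$. Thus (C) implies, for each fixed $v$,
$$X_n(v)=\frac1{\sqrt n}\sum_{i\le n}\big(f_v(S_i)-\mathbb Ef_v(S_1)\big)+o_{\mathbb P}(1).\tag{3}$$

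Under (C) and (G), the finite-dimensional distributions therefore converge to those of $H$, and it remains to prove tightness. The approximation (3) is never uniform in $v$, because its sum is infinite at $v=S_1$. So a Donsker theorem for the class $\{f_v\}$ is not available.

We split the words into light and heavy ones. Light words are handled by a direct bound. For heavy words we use symmetrization and conditional Gaussian comparison, a technique going back to Giné and Zinn [GZ].

### Three lemmas

**Lemma 4.** For any source, integers $n,k\ge1$ and real $x\ge1$, the following holds with probability at least $1-4n^2q_ke^{-x/3}$:
$$|N_n(u)-n\pi(u)|\le \frac{n\pi(u)}x+4x^3\qquad\text{for all words $u$ with }|u|\ge k.\tag{4}$$

*Proof.* Fix a word $w$ of length $k$ and put $\lambda=n\pi(w)$. We show that (4) fails for some extension $u$ of $w$ with probability at most $4\lambda^2e^{-x/3}$. Summing over $w$ then proves the lemma.

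If $\lambda<1$, failure forces $N_n(w)\ge r:=\lceil4x^3\rceil$. This has probability at most $\lambda^r/r!\le\lambda^2e^{-x/3}$.

If $\lambda\ge1$, cut $I_w$ into consecutive cells of length $x^3/n$, the last possibly shorter. There are at most $2\lambda^2$ cells. By Bernstein's inequality, the number of points $U_1,\dots,U_n$ in a given cell differs from its mean by more than $x^2$ with probability at most
$$2\exp\Big(-\frac{x^4}{2x^3+2x^2/3}\Big)\le2e^{-x/3}.$$
Suppose this happens for no cell. Each $I_u\subseteq I_w$ consists of at most $n\pi(u)/x^3$ full cells and at most two further pieces, each contained in a cell. The discrepancy is at most $x^2$ on a full cell and at most $2x^3$ on a piece. This gives (4). ∎

For a finite set $A$ of nonempty words, put
$$f_v^A=\sum_{k:\,v|_k\in A}\mathbf 1_{[v|_k]},\qquad E_n^A(v)=\frac1{\sqrt n}\sum_{i\le n}\big(f_v^A(S_i)-\mathbb Ef^A_v(S_1)\big).$$
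Write $V_{n,K}=E_n^A$ when $A=\{u:1\le|u|\le K\}$. Also let
$$\sigma_K=\sup_v\|(f_v-K)_+\|_{L^2(P)}.$$

**Lemma 5.** Suppose that all words in $A$ are longer than $K$, and that a measure $\nu$ satisfies $\nu([u])\le c\,\pi(u)$ for all $u\in A$. Then, for all $v,w$,
$$\|f_v^A-f_w^A\|_{L^2(\nu)}^2\le c\,\|f_v-f_w\|^2_{L^2(P)},\qquad \|f_v^A\|^2_{L^2(\nu)}\le c\,\sigma_K^2 .$$

*Proof.* The common prefixes of $v$ and $w$ cancel in the difference. The remaining cylinders along $v$ are disjoint from those along $w$. Hence
$$(f_v-f_w)^2=\sum_{k,l>j(v,w)}\big(\mathbf 1_{[v|_{\max(k,l)}]}+\mathbf 1_{[w|_{\max(k,l)}]}\big).$$
The function $(f^A_v-f^A_w)^2$ is a subsum of this sum, involving only cylinders $[u]$ with $u\in A$. Integrating gives the first inequality. The second follows in the same way from $(f_v-K)_+^2=\sum_{k,l>K}\mathbf 1_{[v|_{\max(k,l)}]}$. ∎

**Lemma 6.** Assume (C) and (G). Then $\sigma_K\to0$, and there are numbers $\eta_K\to0$ with the following property. If a continuous centered Gaussian process $\Gamma$ on $\Sigma^\infty$ satisfies
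$$\mathbb E(\Gamma(v)-\Gamma(w))^2\le\|f_v-f_w\|_{L^2(P)}^2,\qquad \mathbb E\Gamma(v)^2\le\sigma_K^2$$
for all $v,w$, then $\mathbb E\|\Gamma\|\le\eta_K$.

*Proof.* Let $W=H+(m-1)\zeta$, with $\zeta$ an independent standard normal variable. This is a continuous Gaussian process, and $\mathbb E(W(v)-W(w))^2=\|f_v-f_w\|^2_{L^2(P)}$. For Gaussian variables, almost sure convergence to zero implies $L^2$ convergence. So $v\mapsto f_v$ is continuous into $L^2(P)$, and Dini's theorem gives $\sigma_K\to0$.

By dominated convergence, $\omega_M:=\mathbb E\operatorname{osc}_MW\to0$. Now $\|\Gamma\|$ is the maximum of the $2b^M$ variables $\sup_{[u]}(\pm\Gamma)$ with $|u|=M$. By Sudakov–Fernique, each has mean at most $\mathbb E\sup_{[u]}W\le\omega_M$. Each has variance at most $\sigma_K^2$. Therefore
$$\mathbb E\|\Gamma\|\le\eta_K:=\inf_M\,(\omega_M+2b^M\sigma_K),$$
and $\eta_K\to0$. ∎

### Proof of tightness

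**Step 1: deep words.** By (C) and a diagonal argument, there are integers $L=L_n\to\infty$ such that
$$L/\sqrt n\to0,\qquad n^2q_L\to0,\qquad \sqrt n\sum_{k>L}\sqrt{q_k}\to0.$$
With probability at least $1-n^2q_L$, no two of the $n$ strings share a prefix of length $L$. On this event,
$$\|X_n-V_{n,L}\|\le \frac L{\sqrt n}+\sqrt n\sum_{k>L}\sqrt{q_k}\to0.\tag{5}$$

**Step 2: light words.** Take $n$ so large that $L\le\sqrt n$. For $1\le 2^l\le L$, put $x_l=(\sqrt n/2^l)^{1/4}$. Let $\mathcal A_n$ be the event that (4) holds with $(k,x)=(2^l,x_l)$ for all these $l$. Lemma 4 gives
$$\mathbb P(\mathcal A_n^c)\le4\sup_k(k^4q_k)\sum_l x_l^{16}e^{-x_l/3}\to0,$$
because the $x_l$ form a geometric progression of fixed ratio whose smallest term tends to infinity.

Let $u$ be a word with $|u|\le L$ and $2^l\le|u|<2^{l+1}$. Call it *light* if $n\pi(u)\le x_l^4$, and *heavy* otherwise. This classification is deterministic. On $\mathcal A_n$,
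$$|N_n(u)-n\pi(u)|\le5\Big(\frac{2\sqrt n}{|u|}\Big)^{3/4}\ \text{ for light }u,\qquad N_n(u)\le6n\pi(u)\ \text{ for heavy }u.\tag{6}$$
So on $\mathcal A_n$, every set $B$ of light words satisfies
$$\|E_n^B\|\le\frac5{\sqrt n}\sum_{k\le L}\Big(\frac{2\sqrt n}k\Big)^{3/4}\le40\Big(\frac L{\sqrt n}\Big)^{1/4}\to0.\tag{7}$$

**Step 3: heavy words.** Fix $\varepsilon>0$ and $K$ with $\sigma_K^2\le\varepsilon^2/2$. Let $A$ be the set of heavy words with $K<|u|\le L$. Chebyshev's inequality gives $\mathbb P(|E_n^A(v)|>\varepsilon)\le1/2$ for every $v$. Let $\tilde E_n^A$ be an independent copy of $E_n^A$, and let $\epsilon_i$ be independent random signs. Symmetrization gives
$$\mathbb P(\|E_n^A\|>3\varepsilon)\le2\,\mathbb P(\|E_n^A-\tilde E_n^A\|>2\varepsilon)\le4\,\mathbb P(\|R\|>\varepsilon),$$
where $R(v)=n^{-1/2}\sum_{i\le n}\epsilon_if_v^A(S_i)$.

Condition on a sample in $\mathcal A_n$. Let $\Gamma$ be obtained from $R$ by replacing the signs with independent standard normal variables. By Jensen's inequality, the conditional mean of $\|R\|$ is at most twice that of $\|\Gamma\|$. By (6), Lemma 5 applies to the empirical measure with $c=6$. Hence $\Gamma/\sqrt6$ satisfies the hypotheses of Lemma 6, and the conditional mean of $\|R\|$ is at most $2\sqrt6\,\eta_K\le5\eta_K$.

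Together with (5) and (7), Markov's inequality now gives
$$\limsup_n\mathbb P(\|X_n-V_{n,K}\|>4\varepsilon)\le20\eta_K/\varepsilon .$$
For fixed $K$, the sequence $\|V_{n,K}\|$ is tight and $\operatorname{osc}_KV_{n,K}=0$. Letting $K\to\infty$ proves that $X_n$ is tight. So (c) implies (b), with limit $H$. Clearly (b) implies (a). ∎

## 3. Necessity of (C) and (G)

Assume (a).

**Proof of (C).** We show that if (C) fails, planting one pair of strings with a long common prefix preserves tightness but creates a large oscillation.

Suppose that $q_k\ge ck^{-4}$ for some $c>0$ and infinitely many $k$. All limits below are taken along these $k$. Put $n=\lceil q_k^{-1/2}\rceil+1$. Then $n^2q_k\to1$, and $k\ge c_1\sqrt n$ for some $c_1>0$.

Let $T$ count the pairs $i<i'\le n$ with $j(S_i,S_{i'})\ge k$. We have $\mathbb ET=\binom n2q_k\ge1/2$. Since $\sum_{|u|=k}\pi(u)^3\le q_k^{3/2}$,
$$\mathbb ET^2\le\mathbb ET+(\mathbb ET)^2+n^3q_k^{3/2}=O(1).$$

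Let $(S_1^*,S_2^*)$ be independent of $(S_i)$, with the law of $(S_1,S_2)$ conditioned on $J\ge k$. Let $Z_n^*$ be the cost process of $S_1^*,S_2^*,S_3,\dots,S_n$. Since $Z_n$ is a symmetric function of the sample, every Borel set $B\subseteq\mathcal C$ satisfies
$$\mathbb P(Z_n^*\in B)=\frac{\mathbb E[T\mathbf 1_{\{Z_n\in B\}}]}{\mathbb ET}\le C\,\mathbb P(Z_n\in B)^{1/2}.$$
Hence $(Z_n^*-a_n)/\sqrt n$ is tight, and so is $D_n=(Z_n^*-Z_n)/\sqrt n$.

Fix $M$ and take $k>M$. Put $v=S_1^*$, and obtain $w$ from $v$ by changing its symbol in position $M+1$. Let $Z^0$ be the cost process of $S_3,\dots,S_n$. For all $r\ge0$ we have $2\le\chi(r+2)-\chi(r)\le3$ and $0\le\chi(r+1)-\chi(r)\le2$. Therefore
$$Z_n^*(v)-Z^0(v)\ge2k,\qquad Z_n^*(w)-Z^0(w)\le3(M+1),$$
$$Z_n(v)-Z^0(v)\le2\big(2+j(v,S_1)+j(v,S_2)\big),\qquad Z_n(w)\ge Z^0(w).$$
By independence, $\mathbb P(j(v,S_i)\ge r)\le\sqrt{q_r}$ for $i=1,2$, uniformly in $k$. It follows that
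$$\operatorname{osc}_MD_n\ge D_n(v)-D_n(w)\ge2c_1-o_{\mathbb P}(1).$$
Since $c_1$ does not depend on $M$, this contradicts tightness. So (C) holds.

**Proof of (G).** We may now use (3). Let $Z_n'$ come from an independent sample $(S_i')$. Then $(Z_n-Z_n')/\sqrt{2n}$ is tight in $\mathcal C$. Fix $v$ and put $\xi_i=f_v(S_i)-f_v(S'_i)$. By (3), the sequence $n^{-1/2}\sum_{i\le n}\xi_i$ is tight.

By symmetry, for all $x,R>0$,
$$\mathbb P\Big(\sum_{i\le n}\xi_i\ge x\sqrt n\Big)\ge\frac12\,\mathbb P\Big(\sum_{i\le n}\xi_i\mathbf 1_{\{|\xi_i|\le R\}}\ge x\sqrt n\Big).$$
Suppose $\mathbb E\xi_1^2=\infty$. Letting $n\to\infty$ and then $R\to\infty$ shows that the left side has lower limit at least $1/4$ for every $x$, contradicting tightness. Thus $f_v\in L^2(P)$.

By (3), every subsequential limit of $(Z_n-Z_n')/\sqrt{2n}$ in $\mathcal C$ has the finite-dimensional distributions of $H$. This proves (G). ∎

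## 4. Moments and the worst case

We finish the proof of Theorem 1, assuming (c). For $n\ge2$ we have $\|Z_n\|\ge2J$. So $\mathbb EJ^p=\infty$ implies $\mathbb E\|X_n\|^p=\infty$.

Suppose $\mathbb EJ^p<\infty$. By (C), this is automatic for $p<4$, so we may assume $p\ge1$. Put $K=\lceil\sqrt n\rceil$ and
$$T_n=\sup_v\sum_{k>K}\chi(N_n(v|_k)).$$
As in (5),
$$\|X_n-V_{n,K}\|\le C+T_n/\sqrt n.\tag{8}$$
Considering the deepest prefix of $v$ shared by two sample strings gives
$$T_n\le\max_{i<i'}\,(j(S_i,S_{i'})-K)_+\,N_n(S_i|_K).$$
Given $S_i$ and $S_{i'}$, the last factor is stochastically at most $2+\operatorname{Bin}(n,\sqrt{q_K})$. This variable has bounded moments, since $n\sqrt{q_K}\to0$. Hence
$$\mathbb ET_n^p\le Cn^2\,\mathbb E[J^p;J>K]=o(n^2K^{p-4})=o(n^{p/2}).$$
The tail estimate follows from (C) if $p<4$, and from $\mathbb EJ^p<\infty$ if $p\ge4$.

By (8), $\|V_{n,K}\|$ is bounded in probability. The process $V_{n,K}$ is a sum of independent centered vectors of norm at most $2$. Apply Hoffmann-Jørgensen's inequality to its symmetrization, and then Jensen's inequality. This shows that all its moments are bounded in $n$. By (8), $\|X_n\|^p$ is uniformly integrable, which proves convergence of the moments.

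Finally, $\max_\ell Y_n(\ell)=\max_vZ_n(v)$. So the left side of (1) equals $\Phi_n(X_n)$, where
$$\Phi_n(f)=\max_v\big(f(v)+\sqrt n\,(m(v)-\max m)\big).$$
The maps $\Phi_n$ are $1$-Lipschitz and satisfy $|\Phi_n(f)|\le\|f\|$. By compactness, $\Phi_n(f)\to\max\{f(v):m(v)=\max m\}$ for every $f\in\mathcal C$. This gives (1) and the convergence of its moments. ∎

## 5. Proof of Theorem 2

**(i)** Let $Q=\sum k\sqrt{q_k}<\infty$. Since $q_k$ is nonincreasing, $k^2\sqrt{q_k}\to0$, which is (C).

Give a word $u$ the weight $|u|\pi(u)$, and write $\operatorname{wt}$ for the total weight of a set of words. Let $\Pi_v$ be the set of nonempty prefixes of $v$. The expansions in the proof of Lemma 5 give $\|f_v\|^2_{L^2(P)}\le2Q$ and
$$d(v,w)^2:=\|f_v-f_w\|^2_{L^2(P)}\le2\operatorname{wt}(\Pi_v\triangle\Pi_w)\le4\sum_{k>j(v,w)}k\sqrt{q_k}.$$
Thus $d$ is continuous. By Dudley's theorem, it suffices to bound its packing numbers polynomially.

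Let $v_1,\dots,v_N$ have pairwise distances greater than $\varepsilon$. Order them so that $\operatorname{wt}(\Pi_{v_i})$ is nondecreasing. For $i\ge2$, put $B_i=\Pi_{v_i}\setminus\bigcup_{l<i}\Pi_{v_l}$. These sets are disjoint. Also $B_i=\Pi_{v_i}\setminus\Pi_{v_l}$, where $l<i$ maximizes $j(v_i,v_l)$. By the ordering,
$$\operatorname{wt}(B_i)\ge\tfrac12\operatorname{wt}(\Pi_{v_i}\triangle\Pi_{v_l})\ge\varepsilon^2/4 .$$
Each $B_i$ contains at most one word of each length, so Cauchy–Schwarz gives
$$\frac{\varepsilon^4}{16}\le\operatorname{wt}(B_i)^2\le Q\sum_{u\in B_i}\frac{|u|\,\pi(u)^2}{\sqrt{q_{|u|}}}.$$
The last sum, extended over all words, equals $Q$. Summing over $i$ yields $N\le1+16Q^2\varepsilon^{-4}$. This proves (G).

**(ii)** Put $s_k=\sqrt{r_k/r_0}$, and let $R$ satisfy $\mathbb P(R\ge k)=s_k$ for $k\ge0$. Let the source emit $0^R1$, followed by independent uniform symbols. Then
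$$q_k=s_k^2+\sum_{i<k}(s_i-s_{i+1})^2\,b^{-(k-i-1)}.$$
Since $r_i\le C(3/2)^{k-i}r_k$ for $i\le k$, we get $q_k\asymp r_k$. But $f_{0^\infty}(S_1)=R$ has infinite second moment, so (G) fails. If $r_k\sim k^{-4}(\log k)^{-2}$, this source satisfies (C).

**(iii)** The first claim follows from (i), because $q_k\le\max_{|u|=k}\pi(u)$.

For the second, put independent fair bits at the positions in $\{\lceil2^{i/4}\rceil:i\ge1\}$, and zeros elsewhere. Among the first $k$ positions, $4\log_2k+O(1)$ are random. Hence $q_k=\max_{|u|=k}\pi(u)\asymp k^{-4}$. The source is $4$-tame and violates (C).

On the other hand, $\|f_v-\min(f_v,K)\|_{L^2(P)}=O(1/K)$ uniformly in $v$. Only $O(K^5)$ words of length at most $K$ have positive probability, so the functions $\min(f_v,K)$ form $O(K^5)$ distinct elements of $L^2(P)$. Thus $d$ is continuous and has polynomial covering numbers, which gives (G). ∎

## 6. Proof of Theorem 3

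Fix a nongeometric Markov source. Let $p_->0$ and $p_+<1$ be the smallest and largest of all initial and transition probabilities. Put $z=b-1$. By Theorems 1 and 2, $X_n\Rightarrow H$.

### 6.1 The function $g$

The function $g=\sum_u\pi(u)\mathbf 1_{I_u}$ on $[0,1)$ is càdlàg, and $g(1)=g(1-)$. Its oscillation on $I_u$ is at most $C_0\pi(u)$, where $C_0=p_+/(1-p_+)$. Write $\Delta g(y)=g(y)-g(y-)$.

For $0<\delta<1$, stop each string at its first prefix $u$ with $\pi(u)\le\delta$. The corresponding intervals $I_u$ form a partition $\mathcal P_\delta$ of $[0,1)$ with the following property.

**(F1)** The cells of $\mathcal P_\delta$ have lengths in $(p_-\delta,\delta]$, and $g$ has oscillation at most $C_0\delta$ on each cell.

An interval of length $\ell<p_-$ meets at most two cells of $\mathcal P_{\ell/p_-}$. With $C_1=2C_0/p_-$, this gives:

**(F2)** Each closed interval $I\subset(0,1)$ of length $\ell<p_-$ contains a point $y$ such that $g-\Delta g(y)\mathbf 1_{[y,1]}$ has oscillation at most $C_1\ell$ on $I$.

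Next we recall a computation from [LNS, Propositions 2.1 and 2.10]. Let $u$ be a word, and let $i,a$ be symbols with $a\ge1$. The jump of $g$ at the left endpoint of $I_{uia}$ is $\pi(ui)\Delta_{ia}$, where
$$\Delta_{ia}=p_{ia}\Big(1+\frac{p_{a0}}{1-p_{00}}\Big)-p_{i,a-1}\Big(1+\frac{p_{a-1,z}}{1-p_{zz}}\Big).\tag{9}$$
Suppose all $\Delta_{ia}$ vanish. Then $p_{ia}/p_{i,a-1}$ does not depend on $i$, so all rows equal one vector $(p_a)$. Formula (9) then gives $p_a/p_{a-1}=(1-p_0)/(1-p_z)$, and the source is geometric. Hence some $\Delta_{ia}$ is nonzero. Since an interval of length $\ell$ contains a cell of $\mathcal P_{\ell/3}$, we obtain:

**(F3)** There is $c_2>0$ such that every interval of length $\ell$ in $[0,1]$ contains a jump of $g$ of absolute size at least $c_2\ell$.

### 6.2 Reduction to the local behavior of $g$

We have the exact identity
$$\mathcal Y_n(t)=X_n(h(U_{(k_n)}))+\sqrt n\,\big(g(U_{(k_n)})-g(t)\big).\tag{10}$$

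For $t\in\{0,1\}$, applying (F1) to the first or last cell gives $|g(s)-g(t)|=O(|s-t|)$. Also $U_{(k_n)}-t=O_{\mathbb P}(1/n)$. Therefore
$$(\mathcal Y_n(0),\mathcal Y_n(1))\Rightarrow(H(0^\infty),H(z^\infty)).$$

From now on let $t\in(0,1)$. Put $\kappa=\sqrt{t(1-t)}$ and $\xi_n=\sqrt n(U_{(k_n)}-t)/\kappa$. Bahadur's representation [B] states that
$$\kappa\xi_n=-n^{-1/2}\sum_{i\le n}(\mathbf 1_{\{U_i\le t\}}-t)+o_{\mathbb P}(1).$$
Together with (3) and the tightness of $X_n$, it gives
$$(X_n,\xi_n)\Rightarrow(H,\xi),\tag{11}$$
where the limit is jointly Gaussian and $\xi$ is standard normal.

If $g$ jumps at $t$, then (10) and (11) show that $Y_n(k_n)/n$ converges to the uniform law on $\{g(t-),g(t)\}$. In particular, $\mathcal Y_n(t)$ is not tight.

Now assume that $g$ is continuous at $t$. Two laws are *of the same type* if one is the image of the other under an increasing affine map. Suppose some affine normalization of $Y_n(k_n)$ had a nondegenerate limit. By Khinchin's convergence of types theorem, all nondegenerate subsequential limits, under any affine normalizations, would be of the same type. We show that they are not, treating separately the cases where (2) fails and where it holds.

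### 6.3 The case where (2) fails

Choose $s_i\to t$ along which the quotient in (2) tends to infinity. By (F2), there are points $y_i$ in the closed interval between $t$ and $s_i$ with $|\Delta g(y_i)|/|s_i-t|\to\infty$. Put $\Delta_i=\Delta g(y_i)$ and $d_i=|y_i-t|$. Since $g$ is continuous at $t$, for large $i$ we have $d_i>0$. Moreover $d_i\to0$ and $|\Delta_i|/d_i\to\infty$. Pass to a subsequence on which $\Delta_i$ and $y_i-t$ have constant signs.

Fix $R>1$ and apply (F2) to $[t-Rd_i,t+Rd_i]$. For large $i$ the exceptional point must be $y_i$, since otherwise $|\Delta_i|\le2C_1Rd_i$. So, locally uniformly in $x$,
$$\frac{g(t+d_ix)-g(t)}{\Delta_i}\longrightarrow\begin{cases}\mathbf 1_{\{x\ge1\}}&\text{if }y_i>t,\\-\mathbf 1_{\{x<-1\}}&\text{if }y_i<t.\end{cases}$$

For $\lambda>0$, take $n_i=\lfloor(\lambda\kappa/d_i)^2\rfloor$. Then $(U_{(k_{n_i})}-t)/d_i\Rightarrow\xi/\lambda$ and $\sqrt{n_i}\,|\Delta_i|\to\infty$. By (10), with a sign that does not depend on $\lambda$,
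$$\pm\frac{\mathcal Y_{n_i}(t)}{\sqrt{n_i}\,|\Delta_i|}\Rightarrow\operatorname{Bernoulli}\big(\mathbb P(\xi>\lambda)\big).$$
Different values of $\lambda$ give nondegenerate laws of different types. This also shows that $\mathcal Y_n(t)$ is not tight.

### 6.4 The case where (2) holds

Here $\mathcal Y_n(t)$ is tight by (10) and (11). To identify subsequential limits, we magnify $g$ at $t$ by setting
$$\phi_\varepsilon(x)=\frac{g(t+\varepsilon x)-g(t)}\varepsilon .$$

**Lemma 7.** There are $\varepsilon_i\to0$ and a càdlàg function $\phi:\mathbb R\to\mathbb R$ with the following properties.

(a) For all $x$ outside a countable set, $\phi_{\varepsilon_i}(x_i)\to\phi(x)$ whenever $x_i\to x$. Moreover, $|\phi(x)|\le C|x|$ for all $x$.

(b) For each integer $r\ge0$, there is a step function $\phi^{(r)}$ with $|\phi-\phi^{(r)}|\le C_02^{-r}$, whose total variation on $[-R,R]$ is at most $C(r+1)R^2$ for all $R\ge1$.

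(c) The jumps of $\phi$ are dense in $\mathbb R$.

*Proof.* Rescale $\mathcal P_{\varepsilon2^{-r}}$ by $y\mapsto(y-t)/\varepsilon$. Index its cells consecutively by integers, with cell $0$ containing the origin. The cells have lengths between $p_-2^{-r}$ and $2^{-r}$, and $\phi_\varepsilon$ has oscillation at most $C_02^{-r}$ on each. By (2), $|\phi_\varepsilon(x)|\le C|x|$.

A diagonal argument gives $\varepsilon_i\to0$ such that, for every $r$ and every cell index, the left endpoint of the cell converges, and so does the value of $\phi_{\varepsilon_i}$ there. These limits define right-continuous step functions $\phi^{(r)}$. If $x$ is none of the countably many limiting endpoints and $x_i\to x$, then
$$\limsup_i|\phi_{\varepsilon_i}(x_i)-\phi^{(r)}(x)|\le C_02^{-r}.$$
Thus $|\phi^{(r)}-\phi^{(r')}|\le C_0(2^{-r}+2^{-r'})$, first off a countable set and then everywhere by right-continuity. The uniform limit $\phi$ is càdlàg. It satisfies (a) and $|\phi-\phi^{(r)}|\le C_02^{-r}$.

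On $[-R,R]$, the function $\phi^{(r)}-\phi^{(r-1)}$ has size $O(2^{-r})$ and $O(R2^r)$ steps, so its variation is $O(R)$. The variation of $\phi^{(0)}$ is $O(R^2)$. Summing gives (b).

For (c), let $I$ be a compact interval of length $\ell>0$, and choose $r$ with $3C_02^{-r}<c_2\ell$. By (F3), for large $i$ the function $\phi_{\varepsilon_i}$ has a jump of size at least $c_2\ell$ in $I$. This jump must be at an endpoint of the $r$-th partition, and along a subsequence the index of that endpoint is constant. Hence $\phi^{(r)}$ has a jump of size at least $c_2\ell-C_02^{-r}$ in $I$. At the same point, $\phi$ jumps by at least $c_2\ell-3C_02^{-r}>0$. ∎

Fix $\lambda>0$ and put $n_i=\lfloor(\kappa/(\lambda\varepsilon_i))^2\rfloor$. Use (10), (11), Lemma 7(a) and the extended continuous mapping theorem to get
$$\lambda\mathcal Y_{n_i}(t)\Rightarrow\kappa\phi(\lambda\xi)+\lambda H(h(t+))\mathbf 1_{\{\xi>0\}}+\lambda H(h(t-))\mathbf 1_{\{\xi<0\}}.$$
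Given $\xi$, the variable $H(h(t\pm))$ is normal with mean $c_\pm\xi$ and variance $\sigma_\pm^2$, for constants $c_\pm$ and $\sigma_\pm\ge0$. Put
$$\psi(x)=\kappa\phi(x)+c_\pm x,\qquad\sigma(x)=\sigma_\pm,$$
where the sign is that of $x$. Then the limit above has the law of
$$W_\lambda=\psi(\lambda\xi)+\lambda\sigma(\xi)\zeta,$$
where $\zeta$ is standard normal and independent of $\xi$. The function $\psi$ is càdlàg and has dense jumps. So $\mathbb E[W_\lambda\mid\xi]$ is not constant, and $W_\lambda$ is nondegenerate. The next lemma completes this case.

**Lemma 8.** The laws of $W_\lambda$, $\lambda>0$, are not all of the same type.

*Proof.* We continue the moments analytically in the scale parameter. Equality of types will force more Fourier decay than the jumps of $\psi$ allow.

For $\operatorname{Re}\theta>0$ and $f$ of polynomial growth, define the analytic function
$$\mathcal E_\theta[f]=c_0\sqrt\theta\int_{\mathbb R}f(x)e^{-\theta x^2}dx,\qquad c_0^{-1}=\int_{\mathbb R} e^{-x^2}dx .$$
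For $\theta=1/(2\lambda^2)$ it equals $\mathbb Ef(\lambda\xi)$. At that value of $\theta$, the moment $\mathbb EW_\lambda^k$ equals
$$M_k(\theta):=\sum_{0\le l\le k/2}\binom k{2l}\,\mathbb E\zeta^{2l}\,(2\theta)^{-l}\,\mathcal E_\theta[\psi^{k-2l}\sigma^{2l}].\tag{12}$$
All estimates below are for $\theta=1+\mathrm i\tau$ with $|\tau|\to\infty$.

*Step 1: weak decay.* We claim that for every integer $a\ge1$,
$$\int_0^\infty\psi(\pm x)^ae^{-\theta x^2}dx=O(|\theta|^{-2/3}\log|\theta|).\tag{13}$$
The two signs are treated alike, so take the plus sign. Put $\rho=|\theta|^{-1/3}$ and $r=\lceil\log_2|\theta|\rceil$. Since $|\psi(x)|\le C|x|$, the interval $[0,\rho]$ contributes $O(\rho^2)$.

On $(\rho,\infty)$, replace $\psi^a$ by $f(x)=(\kappa\phi^{(r)}(x)+c_+x)^a$. This changes the integral by $O(2^{-r})$. By Lemma 7(b), both the supremum and the variation of $f$ on $[0,R]$ are $O((r+1)R^{a+1})$ for $R\ge1$.

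Let $\Psi(x)=\int_x^\infty e^{-\theta y^2}dy$. Integration by parts gives $|\Psi(x)|\le e^{-x^2}/(|\theta|x)$ for $x>0$. Hence
$$\int_\rho^\infty f(x)e^{-\theta x^2}dx=f(\rho+)\Psi(\rho)+\int_{(\rho,\infty)}\Psi\,df=O\Big(\frac{r+1}{|\theta|\rho}\Big).$$
This proves (13).

It follows that $\mathcal E_\theta[\psi^a\sigma^{2l}]=O(|\theta|^{-1/7})$ for $a\ge1$. For $a=0$, this expression is constant in $\theta$. So (12) gives, for each $k\ge1$,
$$M_k(\theta)=\mathcal E_\theta[\psi^k]+O(|\theta|^{-1}),\qquad M_k(\theta)=O(|\theta|^{-1/7}).\tag{14}$$

*Step 2: equality of types improves the decay.* Suppose all $W_\lambda$ are of the same type. With $M_0=1$, define the central moments
$$\bar M_k=\sum_{l=0}^k\binom klM_l(-M_1)^{k-l}.$$
There are constants $\gamma_k$ such that $\bar M_k^2=\gamma_k\bar M_2^k$ for all real $\theta>0$. By analyticity, this identity holds whenever $\operatorname{Re}\theta>0$.

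By (14), $M_1$ and $\bar M_2$ are $O(|\theta|^{-1/7})$. Hence $\bar M_k=O(|\theta|^{-k/14})$, and
$$M_k=\sum_{l=0}^k\binom kl\bar M_lM_1^{k-l}=O(|\theta|^{-k/14}).$$
For $k\ge14$, the first part of (14) now gives
$$\int_{\mathbb R}\psi(x)^ke^{-\theta x^2}dx=O(|\theta|^{-3/2}).$$
As a function of $\tau$, the left side is the Fourier transform of the integrable function
$$y\longmapsto\frac{e^{-y}}{2\sqrt y}\big(\psi(\sqrt y)^k+\psi(-\sqrt y)^k\big)\mathbf 1_{\{y>0\}}.$$
The transform is integrable, so this function agrees almost everywhere with a continuous one. Put $\tilde\psi(x)=\psi(-x)$. Taking one-sided limits, we obtain
$$\psi(x-)^k+\tilde\psi(x-)^k=\psi(x+)^k+\tilde\psi(x+)^k\qquad(x>0,\ k\ge14).$$

*Step 3: contradiction.* Geometric sequences with distinct nonzero ratios are linearly independent. So, for every $x>0$, the multisets $\{\psi(x-),\tilde\psi(x-)\}$ and $\{\psi(x+),\tilde\psi(x+)\}$ are equal. If $\psi$ jumps at $x$, it follows that $\psi(x-)=\tilde\psi(x+)$. The absolute size of the jump is then
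$$G(x):=|\psi(x+)-\tilde\psi(x+)| .$$
The function $G$ is right-continuous. Choose a jump point $x_0>0$, so that $G(x_0)>0$. By Lemma 7(c), there are jump points $x_i\downarrow x_0$ with $x_i>x_0$. Their sizes tend to $G(x_0)>0$. This contradicts the existence of $\psi(x_0+)$. ∎

This proves part (ii) and the tightness criterion in (iii). Part (i) follows too. For $t\in(0,1)$, either $\mathcal Y_n(t)$ is not tight, or it has the subsequential limits $W_\lambda/\lambda$, which do not all have the same law.

### 6.5 The size of the set where (2) holds

**Measure zero.** Fix $i,a$ with $\Delta_{ia}\ne0$. For almost every $t$, the string $h(t)$ contains every finite word. So for each $L$ it has a prefix of the form $uia0^L$. The left endpoint $y$ of $I_{uia}$ then satisfies
$$|t-y|\le\pi(ui)p_+^L,\qquad|\Delta g(y)|=\pi(ui)|\Delta_{ia}|.$$
But (2) implies $|\Delta g(y)|\le C|t-y|$ for all $y$. Letting $L\to\infty$ shows that (2) fails at $t$.

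**Dimension one.** Fix $L$ with $2p_+^L<1$, and cut strings into consecutive blocks of length $L$. Let $E_L$ be the set of $t$ for which no block of $h(t)$ equals $0^L$ or $z^L$. Every string with this property is $h(t)$ for a unique $t\in(0,1)$.

For $t\in E_L$, the string $h(t)$ contains neither $0^{2L}$ nor $z^{2L}$. So for each prefix $u$ of $h(t)$, the point $t$ is at distance at least $p_-^{2L}\pi(u)$ from both ends of $I_u$. Given $s\in[0,1)$ with $s\ne t$, let $u$ be the longest prefix of $h(t)$ with $s\in I_u$. Then
$$|s-t|\ge p_-^{2L+1}\pi(u),\qquad|g(s)-g(t)|\le C_0\pi(u).$$
Thus (2) holds on $E_L$.

Now generate blocks successively from the source, conditioning each block to differ from $0^L$ and $z^L$. This defines a probability measure $\nu$ on $E_L$. Since $\pi(u)\le p_+^{|u|}$,
$$\nu(I_u)\le\pi(u)(1-2p_+^L)^{-\lceil|u|/L\rceil}\le C\pi(u)^{1-\delta_L},\qquad\delta_L=\frac{\log(1-2p_+^L)}{L\log p_+}.$$
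Note that $\delta_L\to0$. An interval $I$ of length $\ell<p_-$ meets at most two cells of $\mathcal P_{\ell/p_-}$, so $\nu(I)\le C'\ell^{1-\delta_L}$ once $\delta_L<1$. The mass distribution principle gives $\dim_{\mathrm H}E_L\ge1-\delta_L$. Letting $L\to\infty$ completes the proof of Theorem 3. ∎

## References

[B] R. R. Bahadur, A note on quantiles in large samples, *Ann. Math. Statist.* 37 (1966), 577–580.

[FM] J. A. Fill and J. Matterer, Convergence of the QuickVal residual, arXiv:2412.12599.

[GZ] E. Giné and J. Zinn, Some limit theorems for empirical processes, *Ann. Probab.* 12 (1984), 929–989.

[IN] J. Ischebeck and R. Neininger, On fine fluctuations of the complexity of the QuickSelect algorithm, arXiv:2403.07685.

[LNS] K. Leckey, R. Neininger and H. Sulzbach, Process convergence for the complexity of Radix Selection on Markov sources, arXiv:1605.02352. Numbering refers to the arXiv version.

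[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[MFJR] H. Mahmoud, P. Flajolet, P. Jacquet and M. Régnier, Analytic variations on bucket selection and sorting, *Acta Inform.* 36 (2000), 735–760.

[VW] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
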